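# Approximation by algebraic numbers whose norm is small at several primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a set of three primes and let $\alpha$ be a real number that is neither rational nor quadratic. We prove that, for every $\varepsilon>0$, infinitely many real algebraic numbers $\xi$ of degree at most $2$ satisfy
$$|\alpha-\xi|\prod_{p\in S}\min\{|\mathrm{Norm}(\xi)|_p,1\}<\varepsilon H(\xi)^{-3}.$$
The same holds in any degree $d$, with exponent $-d-1$, provided that the vector $(\alpha,\dots,\alpha^{d-1})$ is not singular. If this vector is badly approximable, two primes suffice. This partly answers a question of Bugeaud and de Mathan, whose theorem concerns algebraic $\alpha$ of degree $d+1$.

## 1. Introduction

A conjecture of de Mathan and Teulié [13] predicts that $\inf_{q\ge1}q\,\|q\alpha\|\,|q|_p=0$ for every real $\alpha$ and every prime $p$. Here $|p|_p=p^{-1}$, and $\|\cdot\|$ is the distance to the nearest integer, or to the nearest integer point for the maximum norm. The conjecture is open. Einsiedler and Kleinbock [7] proved that its exceptions form a set of Hausdorff dimension zero. They also deduced from Furstenberg's theorem [8] that a second prime removes all exceptions:
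$$\inf_{q\ge1}q\,\|q\alpha\|\,|q|_{p_1}|q|_{p_2}=0 .\tag{1.1}$$

Bugeaud and de Mathan [3] formulated these questions for approximation by algebraic numbers. Write $H(P)$ for the largest modulus of a coefficient of a polynomial $P$. If $\xi$ has minimal polynomial $P=a_kX^k+\dots+a_0$ over $\mathbf Z$, put $H(\xi)=H(P)$ and $\mathrm{Norm}(\xi)=(-1)^ka_0/a_k$.

**Problem.** *Let $S$ be a finite non-empty set of primes, $d$ a positive integer, and $\alpha$ a real number that is not algebraic of degree at most $d$. Given $\varepsilon>0$, can the inequality*
$$|\alpha-\xi|\prod_{p\in S}\min\{|\mathrm{Norm}(\xi)|_p,1\}<\varepsilon H(\xi)^{-d-1}\tag{1.2}$$
*be solved in non-zero real algebraic numbers $\xi$ of degree at most $d$?*

The cases $|S|=1$ and $|S|=2$ are Problems 1 and 2 of [3]. The difficulty lies with the numbers $\alpha$ such that $|\alpha-\xi|\gg H(\xi)^{-d-1}$ for all $\xi$ of degree at most $d$. These form a set of full Hausdorff dimension, by a theorem of Beresnevich [1].

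For $d\ge2$, as far as we know, the only such numbers for which a positive answer has been published are the algebraic numbers of degree $d+1$. They are treated in [3] with a single prime and a logarithmic saving. That proof, like the recent work [4] on simultaneous approximation, belongs to the theory of number fields and does not apply to transcendental $\alpha$. The aim of this paper is to prove analogues of (1.1) in higher degree without assuming that $\alpha$ is algebraic.

## 2. Results

Let $k\ge1$. For $c>0$ and $T\ge1$, consider the condition
$$\max\{T^{k}|Q(\alpha)|,\ H(Q)/T\}\ge c\quad\text{for all non-zero }Q\in\mathbf Z[X]\text{ of degree}\le k.\tag{2.1}$$
The vector $(\alpha,\dots,\alpha^k)$ is *non-singular* if, for some $c$, this holds for arbitrarily large $T$. It is *badly approximable* if, for some $c$, this holds for all $T$. These are the usual notions.

**Theorem 1.** *Let $d\ge2$ and let $S$ be a set of three primes. Let $\alpha$ be a real number, not algebraic of degree at most $d$, such that $(\alpha,\dots,\alpha^{d-1})$ is non-singular. Then, for every $\varepsilon>0$, infinitely many real algebraic numbers $\xi$ of degree at most $d$ satisfy (1.2).*

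For $k=1$, every irrational $\alpha$ satisfies (2.1) with $c=1/2$ when $T$ is the denominator of a convergent. The quadratic case is therefore unconditional.

**Corollary.** *Let $S$ be a set of three primes and let $\alpha$ be any real number that is neither rational nor quadratic. For every $\varepsilon>0$, infinitely many real algebraic numbers $\xi$ of degree at most $2$ satisfy*
$$|\alpha-\xi|\prod_{p\in S}\min\{|\mathrm{Norm}(\xi)|_p,1\}<\varepsilon H(\xi)^{-3}.$$

Removing the hypothesis of Theorem 1 in all degrees would nearly settle Wirsing's conjecture. Indeed, whatever $S$ is, the product in (1.2) is at least $1/H(\xi)$. Thus (1.2) implies $|\alpha-\xi|<\varepsilon H(\xi)^{-d}$, and a positive answer for $\alpha$ gives $w_d^*(\alpha)\ge d-1$ for Koksma's exponent. Wirsing's conjecture asserts that $w_d^*(\alpha)\ge d$. The best published general bound for large $d$ is $d/(2-\log2)$, due to Poëls [14].

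Under a stronger hypothesis we answer Problem 2 of [3] as it was posed.

**Theorem 2.** *Let $d\ge2$ and let $S$ be a set of two primes. Let $\alpha$ be a real number, not algebraic of degree at most $d$, such that $(\alpha,\dots,\alpha^{d-1})$ is badly approximable. Then the conclusion of Theorem 1 holds.*

By [1], the numbers for which both $(\alpha,\dots,\alpha^{d-1})$ and $(\alpha,\dots,\alpha^{d})$ are badly approximable form a set of full dimension. For these, (1.2) fails for small $\varepsilon$ if the $p$-adic factors are omitted. We do not settle Problem 2 for every $\alpha$, and we obtain nothing new for a single prime.

Following Davenport and Schmidt [6], we construct polynomials with a prescribed leading coefficient from a reduced basis of polynomials of lower degree. In Theorem 1 such a basis is available only at a possibly very sparse sequence of heights. We therefore need a form of Furstenberg's theorem that works at one prescribed height. This is the Proposition of Section 3, and it is where the third prime enters. The Proposition does not apply near rational points. We treat that case by showing that its only obstruction would make $\alpha$ algebraic of degree at most $d$.

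Several ideas in the density arguments are borrowed. The use of difference sets is Furstenberg's [8]. The passage from a large difference set to a second moment estimate follows Bourgain, Lindenstrauss, Michel and Venkatesh [2], and that estimate goes back to Host [10]. Its Archimedean form, used in Section 5, is close to [9]. Related results on invariant sets of tori are in [11, 12, 16], and on actions with a neutral direction in [15].

Section 3 contains the auxiliary results. Theorems 1 and 2 are proved in Sections 4 and 5.

From now on, $B$ is the product of the primes in $S$, and $\mathcal U$ is the set of positive integers with all prime factors in $S$. Since $\log p/\log q$ is irrational for distinct primes $p,q$, the ratio of consecutive elements of $\mathcal U$ tends to $1$. We put $\theta=1/\alpha$ and $\mathrm e(t)=e^{2\pi it}$. Passing to reciprocal polynomials shows that $\theta$ satisfies the same hypotheses as $\alpha$. On the space $V$ of real polynomials of degree less than $d$ we use the norms
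$$\Phi_T(R)=\max\{T^{d-1}|R(\theta)|,\ H(R)/T\}.$$

## 3. Auxiliary lemmas

We first reduce both theorems to the construction of polynomials.

**Lemma 1.** *Suppose that, for a sequence of $n\in\mathcal U$ tending to infinity, there are integer polynomials $P$ of degree $d$, with leading coefficient divisible by $n$ and with $P(0)$ prime to $B$, such that*
$$H(P)\ll n,\qquad |P'(\theta)|\gg n,\qquad P(\theta)=o(n^{1-d}).$$
*Then, for every $\varepsilon>0$, infinitely many real algebraic numbers of degree at most $d$ satisfy (1.2).*

*Proof.* We have $|P'|\gg n$ on a fixed neighbourhood of $\theta$. Hence $P$ has a real root $\zeta$ with $|\theta-\zeta|=o(n^{-d})$, and $\xi=1/\zeta$ satisfies $|\alpha-\xi|=o(n^{-d})$.

Write $P=FG$ in $\mathbf Z[X]$, where $F$ is the minimal polynomial of $\zeta$. Then $H(\xi)=H(F)$, and $H(F)H(G)\ll n$ by Gelfond's inequality. Let $f,g$ be the leading coefficients of $F,G$. Since $\mathrm{Norm}(\xi)=\pm f/F(0)$, the integer $F(0)$ is prime to $B$, and $n$ divides $fg$, we get
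$$\prod_{p\in S}|\mathrm{Norm}(\xi)|_p=\prod_{p\in S}|f|_p\le |g|/n\ll H(\xi)^{-1}.$$
As $H(\xi)\ll n$, the left side of (1.2) is $o(H(\xi)^{-d-1})$. The numbers $\xi$ tend to $\alpha$ and differ from it, so infinitely many are distinct. ∎

**Lemma 2.** *Suppose that $\Phi_T(Q)\ge c$ for all non-zero integer polynomials $Q\in V$. Then the lattice of integer polynomials in $V$ has a basis $Q_1,\dots,Q_d$ such that*
$$\Phi_T\Big(\sum u_iQ_i\Big)\asymp\max|u_i|\qquad(u\in\mathbf R^d).$$
*The matrix with columns*
$$\Big(T^{d-1}Q_i(\theta),\ \frac{Q_i'(\theta)}{T},\ \dots,\ \frac{Q_i^{(d-1)}(\theta)}{(d-1)!\,T}\Big)\tag{3.1}$$
*has bounded entries and determinant $\pm1$. All constants depend only on $c,d,\theta$.*

*Proof.* The unit ball of $\Phi_T$ has volume $\asymp1$. By Minkowski's second theorem, all its successive minima are $\ll1$. So there is a basis with $\Phi_T(Q_i)\ll1$ (see [5, Chapters V and VIII]).

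The Taylor expansion at $\theta$ is a unipotent change of coordinates, which gives the determinant. The matrix (3.1) and its inverse are therefore bounded, and the equivalence of norms follows. ∎

In the rest of this section, $S$ consists of three primes.

**Proposition.** *Let $\beta_\nu\in\mathbf R^m$ and $T_\nu\to\infty$ be sequences such that*
$$T_\nu\|b\beta_\nu\|\to\infty\quad\text{for every integer }b\ge1.\tag{3.2}$$
*Then there are $u\in\mathbf R^m$ and a non-zero $v\in\mathbf Z^m$ with the following property. For every real $\sigma$ there are, along a subsequence, integers $n_\nu\in\mathcal U\cap[T_\nu,B^7T_\nu]$ such that $n_\nu\beta_\nu\to u+\sigma v$ modulo $\mathbf Z^m$.*

For a pair $\{p,q\}\subset S$, denote the remaining prime by $r$. Consider the compact metrizable group
$$\mathbf S=(\mathbf R^m\times\mathbf Q_p^m\times\mathbf Q_q^m)/\mathbf Z[1/pq]^m=(\mathbf R^m\times\mathbf Z_p^m\times\mathbf Z_q^m)/\mathbf Z^m,$$
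where the subgroups are embedded diagonally. It is a $\mathbf Z[1/pq]$-module, and we regard $\mathbf R^m$, $\mathbf Q_p^m$ and $\mathbf Q_q^m$ as subgroups of it. The second description gives a projection $\pi:\mathbf S\to\mathbf R^m/\mathbf Z^m$. On $\mathbf R^m$ it is reduction modulo $\mathbf Z^m$. On $\mathbf Q_p^m$ it is $w\mapsto-\{w\}_p$, where $\{\cdot\}_p$ is the $p$-adic fractional part.

For $k\ge1$, let $X_k\subset\mathbf S$ be the set of limits, along subsequences, of points $n_\nu\beta_\nu$ with
$$n_\nu\in\mathcal U\cap[T_\nu,B^kT_\nu],\qquad |n_\nu|_p\to0,\qquad|n_\nu|_q\to0 .$$
A diagonal argument shows that $X_k$ is compact. Moreover,
$$sX_k\subset X_{k+1}\quad\text{if } s=p^iq^jr^l\in[1,B],\quad i,j\in\mathbf Z,\quad l\ge0.\tag{3.3}$$

**Lemma 3.** *Assume (3.2). For at least one pair $\{p,q\}$, there are arbitrarily small triples $(w_\infty,w_p,w_q)$ with $(w_p,w_q)\ne(0,0)$ whose class lies in $X_2-X_2$.*

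*Proof.* Assume the contrary, and fix a pair. There is a neighbourhood $O$ of $0$ in $\mathbf S$ such that $(X_2-X_2)\cap O$ lies in the real cube $[-1,1]^m$. By compactness, there is $N$ such that among any $N$ points of $\mathbf S$, two have their difference in $O$.

Choose distinct numbers $s_1,\dots,s_N\in[1,B]$ in the multiplicative group generated by $p$ and $q$. By (3.3), for every $z\in X_1$ there are $i\ne j$ with $(s_i-s_j)z\in[-1,1]^m$. Hence there are an integer $b\ge1$ and a constant $K$ such that
$$bX_1\subset(-K,K)^m .$$
We may take the same $b$ and $K$ for the three pairs.

Fix $J$ with $2^J>2BK$. The image of $(-K,K)^m\times p^J\mathbf Z_p^m\times q^J\mathbf Z_q^m$ is an open neighbourhood of $bX_1$. By the definition of $X_1$ and compactness, there is $J'$ such that this neighbourhood contains $bn\beta_\nu$ whenever
$$\nu\ge J',\qquad n\in\mathcal U\cap[T_\nu,BT_\nu],\qquad (pq)^{J'}\mid n .$$
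For such $n$ there is thus a vector $k$ with
$$k\in(pq)^J\mathbf Z^m,\qquad|bn\beta_\nu-k|<K.\tag{3.4}$$
Again we take the same $J'$ for the three pairs.

Fix a large $\nu$. Suppose that $(n,k)$ and $(n',k')$ satisfy (3.4), possibly for different pairs, and that $n'=an$ with $a\in S\cup\{1\}$. Any two pairs share a prime, and its $J$-th power divides $k'-ak$. Since $|k'-ak|<(1+a)K<2^J$, we get $k'/n'=k/n$.

Let $n_0$ be a power of $B$ in $[T_\nu,BT_\nu]$. As $\nu$ is large, $B^{J'}$ divides $n_0$. The three pairs give the same vector $k_0$ in (3.4), and we put $\rho=k_0/n_0$.

Now fix a pair and start from $n=n_0$. As long as $r$ divides $n$, replace $n$ by $n/r$ if $n\ge rT_\nu$, and by $pn$ otherwise. All these integers lie in $[T_\nu,BT_\nu]$ and are divisible by $(pq)^{J'}$, so the quotient $k/n$ remains equal to $\rho$. The process ends at an integer prime to $r$. Hence the denominator of $\rho$ is prime to $r$.

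This holds for each $r\in S$, so $\rho\in\mathbf Z^m$. Then $\|b\beta_\nu\|<K/T_\nu$ for all large $\nu$, contrary to (3.2). ∎

We fix a pair given by Lemma 3. Exchanging $p$ and $q$ if necessary, we assume that $w_p\ne0$ for a sequence of such triples tending to $0$. We shall use two kinds of multipliers, both allowed in (3.3).

**(a)** For $i\ge0$, let $t_i$ be the number of the form $q^j/p^i$ lying in $[1,q)$. Then $|t_i|_p=p^i$, and $|t_i|_q\to0$ as $i\to\infty$.

**(b)** There is $a\ge1$ such that, for all $\ell\ge a$, every class modulo $p^\ell$ in $1+p^a\mathbf Z_p$ contains a number $r^lq^j\in[1,B]$ with $l\ge0$. Indeed, the positive powers of $r$ are dense in an open subgroup of $\mathbf Z_p^\times$. Also, if $f$ is the order of $(\mathbf Z/p^\ell\mathbf Z)^\times$, the numbers $r^{fl}q^{fj}$ with $l\ge0$ and $j\in\mathbf Z$ are congruent to $1$ modulo $p^\ell$ and dense in $\mathbf R_{>0}$. We let $\Sigma_\ell$ be a set of such representatives, one for each of the $p^{\ell-a}$ classes.

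**Lemma 4.** *For every $N$, there are $z\in\mathbf S$ and distinct $w_1,\dots,w_N\in\mathbf Q_p^m$ such that $z+w_1,\dots,z+w_N\in X_5$.*

*Proof.* Take two points of $X_2$ whose difference is a small triple with $|w_p|_p=p^{-i}$, and multiply them by $t_i$. As the triple tends to $0$, the real and $q$-adic components of the new difference tend to $0$. In the limit we obtain points $z_0$ and $z_0+w$ of $X_3$, with $w\in\mathbf Z_p^m$ and $|w|_p=1$.

Give each point of $\mathbf S$ its coordinates in the fundamental domain $[0,1)^m\times\mathbf Z_p^m\times\mathbf Z_q^m$. For $s\in\Sigma_\ell$, the points $sz_0$ and $sz_0+sw$ lie in $X_4$, and their $p$-adic coordinates differ by $sw$. The vectors $sw$ are distinct modulo $p^\ell$. So the $p$-adic coordinates of the points of $X_4$ occupy at least $p^{(\ell-a)/2}$ classes modulo $p^\ell$.

Choose $L$ with $N\le p^{L/4}$, and let $\delta>0$. Split $X_4$ into finitely many parts, on each of which the real coordinate varies by at most $\delta$. Some part $Y$ occupies at least $p^{\ell/3}$ classes modulo $p^\ell$ for infinitely many $\ell$.

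For arbitrarily large $i$, some class modulo $p^i$ must contain $N$ classes modulo $p^{i+L}$ occupied by $Y$. Otherwise $Y$ would occupy only $O(N^{\ell/L})=O(p^{\ell/4})$ classes modulo $p^\ell$. We thus obtain $N$ points of $X_4$ whose mutual differences satisfy
$$|w_\infty|\le\delta,\qquad p^{-i-L}\le|w_p|_p\le p^{-i},\qquad|w_q|_q\le1 .$$
Multiply them by $t_i$, let $\delta\to0$ and $i\to\infty$, and extract a convergent subsequence. Since $L$ is fixed, the limit has the required form. ∎

*Proof of the Proposition.* Let $E$ be a subspace of $\mathbf Q^m$ of least dimension such that the conclusion of Lemma 4 holds, for every $N$, with all $w_j$ in $E\otimes\mathbf Q_p$. Clearly $E\ne\{0\}$. Let $\mathcal H$ be the set of $h\in\mathbf Z^m$ that are not orthogonal to $E$.

For $h\in\mathcal H$, the subspace $E\cap h^\perp$ fails to have this property. So there is $N_h$ such that, in any family $z+w_j\in X_5$ with distinct $w_j\in E\otimes\mathbf Q_p$, at most $N_h$ indices give the same value of $h\cdot w_j$.

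Let $\mathcal F\subset\mathcal H$ be finite, and take such a family with $N$ members. Choose $i$, and then $\ell\ge a$, so large that every non-zero number
$$\omega=t_i\,h\cdot(w_j-w_k),\qquad h\in\mathcal F,$$
satisfies $p^a<|\omega|_p\le p^\ell$. For these $\omega$ we have $\sum_{s\in\Sigma_\ell}\mathrm e(\{s\omega\}_p)=0$.

For $s\in\Sigma_\ell$, let $\mu_s$ be the average of the Dirac masses at the $N$ points $\pi(st_i(z+w_j))$. By (3.3), it is supported on $\pi(X_7)$. Expanding the square of its Fourier coefficient gives
$$\frac1{|\Sigma_\ell|}\sum_{s\in\Sigma_\ell}|\widehat\mu_s(h)|^2=\frac{\#\{(j,k):h\cdot w_j=h\cdot w_k\}}{N^2}\le\frac{N_h}N\qquad(h\in\mathcal F).$$
Hence some $s$ satisfies
$$\sum_{h\in\mathcal F}|\widehat\mu_s(h)|^2\le \frac1N\sum_{h\in\mathcal F}N_h .$$

Let $N\to\infty$, then let $\mathcal F$ exhaust $\mathcal H$, and take weak limits. We obtain a probability measure $\mu$ on the compact set $\pi(X_7)$ with $\widehat\mu(h)=0$ for all $h\in\mathcal H$. So $\mu$ is invariant under translation by $E\otimes\mathbf R$. Take for $u$ a lift of a point of its support, and for $v$ a non-zero integer vector of $E$. Then $u+\sigma v$ lies in $\pi(X_7)$ modulo $\mathbf Z^m$ for every real $\sigma$, as required. ∎

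## 4. Proof of Theorem 1

By non-singularity, Lemma 2 applies with a fixed $c$ along a sequence $T\to\infty$. The basis $Q_1,\dots,Q_d$ depends on $T$. All limits are taken along this sequence, which we replace by subsequences when needed.

We may assume that the matrices (3.1) converge. Their limit is invertible, so the vectors $x,y\in\mathbf R^d$ given by
$$x_i=\lim T^{d-1}Q_i(\theta),\qquad y_i=\lim Q_i'(\theta)/T$$
are linearly independent. The integer relations among the $x_i$ form a primitive sublattice of $\mathbf Z^d$. After a fixed unimodular change of basis, we may therefore assume that, for some $m\ge1$,
$$x_1,\dots,x_m\ \text{are linearly independent over }\mathbf Q,\qquad x_{m+1}=\dots=x_d=0 .\tag{4.1}$$
We identify $\mathbf R^m$ with $\mathbf R^m\times\{0\}\subset\mathbf R^d$. We may also assume that the coordinate vector of the polynomial $1$ is congruent modulo $B$ to a fixed $g\in\mathbf Z^d$.

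Expand the constant polynomial $\theta^d$ as
$$\theta^d=\beta_1Q_1+\dots+\beta_dQ_d ,$$
and put $\beta=(\beta_1,\dots,\beta_d)$ and $\beta^*=(\beta_1,\dots,\beta_m)$.

**Claim.** *There are an integer $b\ge1$ and vectors $u,v\in\mathbf R^m$, with $x\cdot v\ne0$, such that the following holds. For every $\sigma\ge1$ there are, along a subsequence, integers $n\in\mathcal U\cap[T,B^7\sigma T]$ with*
$$bn\beta^*\to u+\sigma v\pmod{B\mathbf Z^m}.\tag{4.2}$$

Suppose first that the sequence $\beta^*/B$ satisfies (3.2). Then the Proposition gives (4.2) with $b=1$ and a non-zero integer vector $v$. By (4.1), $x\cdot v\ne0$.

Otherwise there is $b\ge1$ such that, along a subsequence,
$$b\beta^*\equiv v_T/T\pmod{B\mathbf Z^m},\qquad v_T\to v\in\mathbf R^m .\tag{4.3}$$
Let $n$ be the least element of $\mathcal U$ with $n\ge\sigma T$. Then $n/T\to\sigma$, and (4.2) holds with $u=0$. We must show that $x\cdot v\ne0$.

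For $j\le m$, let $c_j$ be the coefficient of $X^{d-1}$ in $Q_j$. Since $|c_j|\ll T$, we may assume that $c_j/T\to\gamma_j$. The polynomial
$$R_j=XQ_j-c_j(X^d-\theta^d)$$
belongs to $V$, has height $\ll T$, and satisfies $R_j(\theta)=\theta Q_j(\theta)$. Hence $\Phi_T(R_j)\ll1$, and by Lemma 2 its coordinates $t_{1j},\dots,t_{dj}$ are bounded.

Since $R_j-c_j\theta^d$ has integer coefficients, we have $t_{ij}\equiv c_j\beta_i$ modulo $1$. By (4.3), for $i\le m$,
$$bt_{ij}=a_{ij}+\gamma_jv_i+o(1),$$
where the $a_{ij}$ are integers. They are bounded, so we may assume that they do not depend on $T$.

Evaluate $bR_j=\sum_i bt_{ij}Q_i$ at $\theta$, multiply by $T^{d-1}$, and pass to the limit. The terms with $i>m$ disappear by (4.1), and we find
$$b\theta x_j=\sum_{i=1}^ma_{ij}x_i+\gamma_j\,(x\cdot v),\qquad 1\le j\le m .$$
If $x\cdot v=0$, then $b\theta$ is an eigenvalue of an integer matrix of size $m\le d$. This is impossible, since $\theta$ is not algebraic of degree at most $d$. The Claim is proved.

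We now construct the polynomials. For $k\in g+B\mathbf Z^d$, define $\sigma(k)$ by
$$x\cdot(u+\sigma(k)v+k)=0 .\tag{4.4}$$
There is a constant $C$ such that $|y\cdot k|$ is unbounded on the set of those $k$ with $1\le\sigma(k)\le C$. Indeed, as $x$ and $y$ are independent, we can prescribe the scalar products of a real vector with $x$ and with $y$ arbitrarily. Moving that vector to a nearest point of $g+B\mathbf Z^d$ changes both products by a bounded amount.

Fix $k$ with $1\le\sigma(k)\le C$, and apply the Claim with $\sigma=\sigma(k)$. By (4.2), we can choose $l\in g+B\mathbf Z^d$, depending on $T$, such that $z=bn\beta+l$ satisfies
$$z_i\to u_i+\sigma v_i+k_i\quad(i\le m),\qquad|z_i-k_i|\le B\quad(i>m).$$
Set
$$P=bnX^d+\sum_{i=1}^dl_iQ_i=bn(X^d-\theta^d)+\sum_{i=1}^dz_iQ_i .$$
The first expression shows that $P$ is an integer polynomial with leading coefficient $bn$ and with $P(0)\equiv1$ modulo $B$. The second gives $H(P)\ll T$. Together with (4.1) and (4.4), it also gives
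$$T^{d-1}P(\theta)\to x\cdot(u+\sigma v+k)=0 .$$
Finally,
$$\frac{P'(\theta)}T=\frac{bnd\,\theta^{d-1}}T+y\cdot z+o(1).$$
We have $n/T\le B^7C$, and $\limsup|z-k|$ is bounded independently of $k$. Hence
$$\liminf|P'(\theta)|/T\ge|y\cdot k|-C',$$
where $C'$ does not depend on $k$. We choose $k$ with $|y\cdot k|>C'$. Since $n\asymp T$, Lemma 1 applies, and Theorem 1 follows. ∎

## 5. Proof of Theorem 2

Here $S$ consists of two primes, and Lemma 2 applies for every $T\ge1$. Let $\Lambda$ be the lattice of polynomials in $V$ with coefficients in $B\mathbf Z$. For $R\in V$, put
$$U_T(R)=T^{d-1}R(\theta),\qquad W_T(R)=H(R)/T,$$
so that $\Phi_T=\max\{|U_T|,W_T\}$. For $s,Z\ge1$ we have
$$U_{ZT}(sR)=\frac sZ\,Z^dU_T(R),\qquad W_{ZT}(sR)=\frac sZ\,W_T(R).\tag{5.1}$$

We shall prove the following density statement.

(D) *For every $\varepsilon>0$ there are arbitrarily large $T$ such that the constants $n\theta^d$, with $n\in\mathcal U\cap[T,12T]$, are $\varepsilon$-dense in $V/\Lambda$ for the norm $\Phi_T$.*

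This implies the theorem. Indeed, it gives $n$ and $Q\in\Lambda$ such that $R=n\theta^d+1+Q$ has $\Phi_T(R)\le\varepsilon$. As $\varepsilon\to0$ and $T\to\infty$, the polynomials
$$P=nX^d+1+Q=n(X^d-\theta^d)+R$$
satisfy the hypotheses of Lemma 1.

*First step.* Let $N\ge2$, and choose $L$ with $2N\le2^{L/4}$. We claim that, for all $\eta>0$ and $i_0\ge1$, there are $i\ge i_0$, $T_1\ge1$ and $R_1,\dots,R_N\in V$ with the following properties. Each $R_j$ is congruent modulo $\Lambda$ to some $n\theta^d$ with $n\in\mathcal U\cap[T_1,4T_1]$, and
$$2^{-i-L}\le|U_{T_1}(R_j-R_k)|\le2^{-i},\qquad W_{T_1}(R_j-R_k)\le\eta\qquad(j\ne k).\tag{5.2}$$

Let $0<\delta<1$. The number of elements of $\mathcal U\cap[T_0,2T_0]$ tends to infinity with $T_0$. By Lemma 2 and the box principle, for large $T_0$ there are distinct $n,n'$ in this set and $R\equiv(n-n')\theta^d$ modulo $\Lambda$ with $\Phi_{T_0}(R)\le\delta$. We have $R(\theta)\ne0$, because $\theta$ is not algebraic of degree at most $d$. Exchanging $n$ and $n'$ if necessary, we assume that $R(\theta)>0$.

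Put $Z_0=U_{T_0}(R)^{-1/d}\ge\delta^{-1/d}$ and $T_1=Z_0T_0$. By (5.1),
$$U_{T_1}(sR)=s/Z_0,\qquad\Phi_{T_1}(sR)\le2\qquad(s\in\mathcal U\cap[Z_0,2Z_0]).$$
Let $Y$ be the set of elements of $V$ with $\Phi_{T_1}\le C$ that are congruent to some $n\theta^d$ with $n\in\mathcal U\cap[T_1,4T_1]$. By Lemma 2, we can fix $C$, depending only on $\theta,d,B$, so that each of the above $sR$ belongs to $Y-Y$.

Given $\ell$, choose $\delta$ so small that the numbers $s/Z_0$ are $2^{-\ell}$-dense in $[1,2]$. Then $U_{T_1}(Y)$ meets $\gg2^{\ell/2}$ dyadic intervals of length $2^{-\ell}$. Split $Y$ into $O_\eta(1)$ parts of diameter at most $\eta$ for $W_{T_1}$. For one of these parts $Y'$, the set $U_{T_1}(Y')$ meets $\gg_\eta2^{\ell/2}$ such intervals.

Suppose that, for every $i\ge i_0$, each dyadic interval of length $2^{-i}$ contains fewer than $2N$ dyadic intervals of length $2^{-i-L}$ meeting $U_{T_1}(Y')$. Then $U_{T_1}(Y')$ meets only $O_{i_0,N}(2^{\ell/4})$ dyadic intervals of length $2^{-\ell}$, which is false for large $\ell$. So some interval contains at least $2N$ occupied subintervals. Choosing a point in every second one gives (5.2).

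*Second step.* For any $T$, the basis $BQ_1,\dots,BQ_d$ from Lemma 2 identifies $V/\Lambda$ with $\mathbf R^d/\mathbf Z^d$, and the two metrics are uniformly equivalent. For $h\in\mathbf Z^d$, let $\phi_h$ be the linear form on $V$ with $\phi_h(BQ_i)=h_i$.

By Weyl's criterion and compactness, there is $K=K(\varepsilon)$, independent of $T$, with the following property. A finite family in $V/\Lambda$ is $\varepsilon$-dense as soon as the mean of $\mathrm e(\phi_h)$ over it has modulus at most $1/K$ for all $h$ with $0<|h|\le K$.

For these $h$ we have $|\phi_h|\ll K\Phi_T$. Writing $R=R(\theta)+(R-R(\theta))$, we get
$$\phi_h(R)=\kappa_hU_T(R)+O(KW_T(R)),\qquad \kappa_h=T^{1-d}\phi_h(1).\tag{5.3}$$
If $T$ is large in terms of $K$, then
$$K^{1-d}\ll|\kappa_h|\ll K .\tag{5.4}$$
The upper bound is immediate. For the lower bound, apply Lemma 2 at height $T/M$, where $1\le M\le T$. Some element $Q$ of the resulting basis of $\Lambda$ has $|\phi_h(Q)|\ge1$, and it satisfies $|U_T(Q)|\ll M^{d-1}$ and $W_T(Q)\ll1/M$. By (5.3), $1\ll|\kappa_h|M^{d-1}+K/M$. It suffices to take for $M$ a large constant multiple of $K$.

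*Third step.* Take $R_1,\dots,R_N$ as in the first step. Let $A\ge1$, and put $Z=(2^iA)^{1/d}$ and $T=ZT_1$. For $\sigma\in[1,2]$, let $s(\sigma)$ be the least element of $\mathcal U$ with $s(\sigma)\ge\sigma Z$. As $i\to\infty$, we have $s(\sigma)/Z=\sigma+o(1)$ uniformly in $\sigma$.

By (5.2), the numbers $\lambda_{jk}=Z^dU_{T_1}(R_j-R_k)$ satisfy $2^{-L}A\le|\lambda_{jk}|\le A$ for $j\ne k$. By (5.1), (5.3) and (5.4), for fixed $A$ and $K$,
$$\phi_h\big(s(\sigma)(R_j-R_k)\big)=\sigma\kappa_h\lambda_{jk}+O(K\eta)+o(1).$$
Expanding the square and integrating, we obtain, for $0<|h|\le K$,
$$\int_1^2\Big|\frac1N\sum_{j=1}^N\mathrm e\big(\phi_h(s(\sigma)R_j)\big)\Big|^2d\sigma\le\frac1N+O\Big(\frac{K^{d-1}2^L}A\Big)+O(K\eta)+o(1).$$

Choose in turn $N$ large (which fixes $L$), $A$ large, $\eta$ small and $i_0$ large, so that the sum of these integrals over all $h$ with $0<|h|\le K$ is less than $K^{-2}$. Then, for some $\sigma$, the points $s(\sigma)R_j$ are $\varepsilon$-dense in $V/\Lambda$. Each of them is congruent to some $n\theta^d$ with $n\in\mathcal U\cap[T,12T]$, and $T$ tends to infinity with $i_0$. This proves (D), and hence Theorem 2. ∎

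## References

[1] V. Beresnevich, *Badly approximable points on manifolds*, Invent. Math. 202 (2015), 1199–1240.

[2] J. Bourgain, E. Lindenstrauss, P. Michel and A. Venkatesh, *Some effective results for ×a ×b*, Ergodic Theory Dynam. Systems 29 (2009), 1705–1722.

[3] Y. Bugeaud and B. de Mathan, *On a mixed problem in Diophantine approximation*, arXiv:0903.2741.

[4] Y. Bugeaud and B. de Mathan, *Refinements of Peck's theorem on simultaneous approximation to algebraic numbers*, arXiv:2609.29360.

[5] J. W. S. Cassels, *An Introduction to the Geometry of Numbers*, Springer, 1959.

[6] H. Davenport and W. M. Schmidt, *Approximation to real numbers by algebraic integers*, Acta Arith. 15 (1969), 393–416.

[7] M. Einsiedler and D. Kleinbock, *Measure rigidity and p-adic Littlewood-type problems*, Compositio Math. 143 (2007), 689–702.

[8] H. Furstenberg, *Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation*, Math. Systems Theory 1 (1967), 1–49.

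[9] M. Hochman, *A short proof of Host's equidistribution theorem*, Israel J. Math. 251 (2022), 527–539.

[10] B. Host, *Nombres normaux, entropie, translations*, Israel J. Math. 91 (1995), 419–428.

[11] E. Lindenstrauss and Z. Wang, *Topological self-joinings of Cartan actions by toral automorphisms*, Duke Math. J. 161 (2012), 1305–1350.

[12] D. Meiri and Y. Peres, *Bi-invariant sets and measures have integer Hausdorff dimension*, Ergodic Theory Dynam. Systems 19 (1999), 523–534.

[13] B. de Mathan and O. Teulié, *Problèmes diophantiens simultanés*, Monatsh. Math. 143 (2004), 229–245.

[14] A. Poëls, *On approximation to a real number by algebraic numbers of bounded degree*, Ann. of Math. 201 (2025), 307–330.

[15] Z. Wang, *Rigidity of commutative non-hyperbolic actions by toral automorphisms*, Ergodic Theory Dynam. Systems 32 (2012), 1752–1782.

[16] H. Yu, *Times two, three, five orbits on $\mathbb T^2$*, arXiv:2009.00441.
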